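# Short proofs of nearly optimal independence oracle bounds for edge estimation in hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Dell, Lapinskas and Meeks (ICALP 2024) determined, nearly optimally, the cost of approximately counting the edges of an $n$-vertex $k$-uniform hypergraph when an independence query on $x$ vertices costs $x^\alpha$. They treated both the uncoloured and the colourful oracle. We give short, self-contained proofs of their upper and lower bounds for both oracles.

Both lower bounds follow from one symmetry lemma, which reduces the analysis of an adaptive algorithm to a calculation about a single query. Each upper bound follows from one unbiased estimator and Chebyshev's inequality. The proofs also give more: for fixed $k$, the optimal overhead over decision with the colourful oracle, previously known to be $\log^{\Theta(k-\alpha)}n$, is $\log^{k-\alpha\pm O(1)}n$.

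## 1 Introduction

An algorithm that decides whether a problem has a witness can often be used to count the witnesses approximately [Sto85, VV86]. Fine-grained complexity asks how much time such a reduction must lose [DL21, DLM22]. When each witness consists of $k$ objects, as in $k$-SUM or $k$-Clique, the witnesses are the edges of a $k$-uniform hypergraph. Running the decision algorithm on part of the input then tests whether part of this hypergraph contains an edge. Small tests are faster than large ones, so it is natural to charge for a test according to its size.

Dell, Lapinskas and Meeks [DLM24] introduced this cost model and proved two main theorems, one for uncoloured tests and one for colourful tests. Each consists of an algorithm and a nearly matching unconditional lower bound, and the four proofs take up a long paper. Here we prove all four bounds in a few pages, with parameters at least as good throughout. Beyond elementary probability, the two theorems below rely only on Harris's inequality.

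### 1.1 Oracle results

Let $G$ be a $k$-uniform hypergraph on $[n]$ with $e(G)$ edges, where $n\ge k\ge2$. An *$\varepsilon$-approximate counting algorithm* is given $n$, $k$ and an oracle for $G$, and must return a number within $\varepsilon\, e(G)$ of $e(G)$. A query involving $x$ vertices costs $x^\alpha$, where $\alpha\in[0,k]$ may depend on $k$ in any way. Oracle cost and running time are counted separately. Throughout, $\varepsilon\in(0,1)$ and $\delta\in(0,1/2]$, logarithms are to base 2, and implied constants are absolute.

#### 1.1.1 The uncoloured independence oracle

Given $S\subseteq[n]$, this oracle reports whether $S$ contains an edge. Write $\lfloor z\rceil=\lfloor z+1/2\rfloor$ and
$$g(k,\beta)=\frac1k\Big\lfloor\frac{k-\beta}2\Big\rceil\Big(k-\beta-\Big\lfloor\frac{k-\beta}2\Big\rceil\Big).$$

**Theorem 1 (Uncoloured oracle).** *Let $T=\log(1/\delta)\,\varepsilon^{-2}\,20^k\log^2n$. There is an $\varepsilon$-approximate counting algorithm, not depending on $\alpha$, with failure probability at most $\delta$, worst-case running time $O(Tn^{1+g(k,1)})$ and worst-case oracle cost $O(Tn^{\alpha+g(k,\alpha)})$.*

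*Conversely, any $(1/2)$-approximate counting algorithm with failure probability at most $1/10$ has worst-case expected oracle cost at least $n^{\alpha+g(k,\alpha)}/(20k^k)$.*

This implies [DLM24, Theorem 1]. That theorem has $2^{5k}\log^5n$ in place of $20^k\log^2n$, has further additive terms $k^{O(k)}$, and has $k^{3k}$ in the denominator of the lower bound.

#### 1.1.2 The colourful independence oracle

Given disjoint sets $S_1,\dots,S_k\subseteq[n]$, this oracle reports whether some edge has one vertex in each $S_i$. The query involves $|S_1|+\dots+|S_k|$ vertices. As in [DLM24], the algorithm has access to $\lfloor\alpha\rfloor$.

**Theorem 2 (Colourful oracle).** *Let $T=\log(1/\delta)\,\varepsilon^{-2}\,k^{4k}\log^{k-\lceil\alpha\rceil+3}n$. There is an $\varepsilon$-approximate counting algorithm with failure probability at most $\delta$, worst-case running time $O(Tn^{\max\{1,\alpha\}})$ and worst-case oracle cost $O(Tn^\alpha)$.*

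*Conversely, any $(1/2)$-approximate counting algorithm with failure probability at most $1/10$ has worst-case expected oracle cost*
$$\Omega\big(k^{-5k}(\log n)^{\max\{0,\,k-\lceil\alpha\rceil-2\}}\,n^\alpha\big).$$

This implies [DLM24, Theorem 2]. There the upper bound has the factor $k^{27k}\log^{4(k-\lceil\alpha\rceil)+18}n$, and the lower bound has the factor $k^{-9k}(\log n/\log\log n)^{k-\lfloor\alpha\rfloor-3}$. The exponents of $\log n$ in Theorem 2 differ by at most five.

### 1.2 Reductions from approximate counting to decision

Answering each query with a decision algorithm turns oracle cost into running time. This is how [DLM24] obtains its reductions for uniform witness problems, and Theorems 1 and 2 can be substituted into that argument. Some applications need costs that are not exact powers, such as $x^3/2^{\sqrt{\log x}}$. Remark 12 extends both algorithms to such costs.

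### 1.3 Discussion of related work

The two oracles are due to Beame et al. [BHR+20] for graphs and to Bishnu et al. [BGK+18] for hypergraphs. Chen, Levi and Waingarten [CLW20] settled the uncoloured problem for $k=2$ and $\alpha=0$, up to polylogarithmic factors.

For the colourful oracle with $\alpha=0$ and fixed $k$, Dell, Lapinskas and Meeks [DLM22] used $\varepsilon^{-2}\log^{4k+O(1)}n$ queries. Bhattacharya et al. [BBGM22] reduced this to $O(\varepsilon^{-2}\log^{3k+5}n)$, which Chanda et al. [CDGM26] still list as the best known bound. In this case our proofs give $O(\varepsilon^{-2}\log^{k+2}n)$ and $\Omega(\log^{k-1}n)$.

The colourful algorithms of [DLM22, BBGM22, DLM24] first find a coarse approximation and then refine it by importance sampling. To exploit cheap queries, [DLM24] adds a structure theorem on "cores" and two subroutines, one of which calls the whole algorithm of [DLM22]. We use none of these stages.

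We do keep several earlier ideas.

- Sampling the colour classes at different dyadic rates, governed by the degrees of partial edges, comes from [DLM22, BBGM22]; see also [CEV25].
- Listing edges by repeated splitting appears in [BHR+20, Mee19].
- From [DLM24] we take the sample-and-list plan for the uncoloured algorithm, and the idea of cutting large classes into pieces to make queries cheap.
- Our hard inputs are simplified versions of those in [DLM24], whose uncoloured construction is close to that of [CLW20]. Applying a correlation inequality to the unexposed part of a query is also from [DLM24].

The main new ingredients are the symmetry step in Lemma 5 and the colourful estimator, with its analysis in Lemma 8.

### 1.4 Proof techniques

**Lower bounds.** We plant a random hypergraph $H$ in a sparser Erdős–Rényi hypergraph $G$. To expose $H$, a query must meet $H$ and avoid $G$. A large query is unlikely to avoid $G$ unless earlier answers have already shown most of it to be empty, and this exception is the main difficulty in [DLM24]. However, the *first* query to expose $H$ can meet $H$ only in its unexplored part. By symmetry, the chance of this is at most proportional to the size of that part. The two effects cancel, and what remains is a bound for each query that does not depend on the history.

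**Upper bounds.** With the uncoloured oracle, we draw $k$ lists of random vertices and count the edges that use one entry of each. The variance is that of a $U$-statistic [Hoe48].

With the colourful oracle, we draw a box with random proportions and pick an edge $e$ in it. We output an unbiased estimate of the reciprocal of the probability of picking $e$. This is Horvitz–Thompson weighting [HT52], with the reciprocal estimated by counting trials as in Karp, Luby and Madras [KLM89]. The variance is small because a typical edge is nearly alone in a box of the right proportions. The algorithm never needs to learn which proportions are right.

**Organisation.** Section 2 sets up the model and proves one lemma for both upper bounds and one for both lower bounds. Section 3 proves Theorem 1, and Section 4 proves Theorem 2.

## 2 Preliminaries

### 2.1 Notation and definitions

An *ordered edge* is a tuple $e=(e_1,\dots,e_k)$ whose entries form an edge. Let $E$ be the set of ordered edges, and let $m=|E|=k!\,e(G)\le n^k$. We write $(x)_\ell=x(x-1)\cdots(x-\ell+1)$, and $\mathrm e$ for Euler's number. A query is *positive* if it detects an edge and *negative* otherwise. We write $|S|$ for the number of vertices in a query $S$ of either type.

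As in [DLM24], we use the randomised word-RAM with words of $\Theta(\log n)$ bits. If $\varepsilon^{-2}\ge n^k$, then querying every $k$-set meets the bounds of both theorems, so we assume $\varepsilon^{-2}<n^k$. All numbers below then have $O(k\log n)$ bits. Arithmetic on them takes time $\mathrm{poly}(k)$, and drawing a uniform integer of this length takes expected time $\mathrm{poly}(k)$.

### 2.2 Collected standard results

**Harris's inequality** [Har60]. *If $\mathcal E$ is an increasing event and $\mathcal F$ is a decreasing event in finitely many independent Bernoulli variables, then $\mathbb P(\mathcal E\cap\mathcal F)\le\mathbb P(\mathcal E)\,\mathbb P(\mathcal F)$.*

Our algorithms search geometrically through guesses for $m$, a standard device (see e.g. [GR08]). To obtain worst-case bounds without computing $x^\alpha$, we let them keep their own accounts.

**Definition 3.** An *estimator with bounds $(\tau,\kappa)$* is a randomised oracle procedure that takes a guess $M\in[1,n^k]$ and outputs a number $Z\ge0$. Before each step it declares a *charge* $c$, and that step takes time at most $c\tau$ and has oracle cost at most $c\kappa$. Whenever $M\ge m$, we require that
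$$\mathbb EZ=m,\qquad \operatorname{Var}Z\le mM,\qquad \mathbb E(\text{total charge})\le1 .$$

Rescaling the charges rescales $\tau$ and $\kappa$, so an expected total charge of $O(1)$ suffices. In particular, charges may be rounded up to powers of two.

**Lemma 4.** *Let $K=\log(1/\delta)\,\varepsilon^{-2}k\log n$. An estimator with bounds $(\tau,\kappa)$ yields an $\varepsilon$-approximate counting algorithm with failure probability at most $\delta$, worst-case running time $O(K\tau)$ and worst-case oracle cost $O(K\kappa)$.*

*Proof.* Let $t=\lceil1024\,\varepsilon^{-2}\rceil$. Go through the $\Lambda=\lfloor k\log n\rfloor+1$ guesses $M=n^k,n^k/2,n^k/4,\dots$ that are at least 1. For each, compute the mean $Z_M$ of $t$ independent runs of the estimator, and return $Z_M/k!$ as soon as $Z_M\ge M/4$. Return 0 if the guesses run out, or if the next step would take the total charge above $8t\Lambda$.

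If $m=0$, the answer is always correct, so let $m\ge1$. Imagine that all runs with $M\ge m$ are completed. By Markov's inequality, their total charge exceeds $8t\Lambda$ with probability at most $1/8$. By Chebyshev's inequality,
$$\mathbb P\Big(|Z_M-m|\ge\frac{\varepsilon M}{8}\text{ for some guess }M\ge m\Big)\le\sum_{M\ge m}\frac{64m}{t\varepsilon^2M}\le\frac18 .$$

Suppose neither event occurs. The guess with $m\le M<2m$ has $Z_M>M/2-M/8>M/4$, so the search stops at some $M\ge m$. At that guess we have $m>M/4-M/8=M/8$, and so $|Z_M-m|<\varepsilon M/8<\varepsilon m$. The search therefore succeeds with probability at least $3/4$. Return the median of $O(\log(1/\delta))$ independent searches. ∎

### 2.3 Detecting a planted hypergraph

For the lower bounds, we identify a hypergraph with its edge set. We identify a query with the family $Q$ of $k$-sets that it tests, and we may assume $Q\ne\emptyset$. For either oracle, the permutations of $[n]$ that preserve $Q$ act transitively on $Q$.

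**Lemma 5.** *Let $H$ be a random $k$-uniform hypergraph on $[n]$ with exactly $h\ge1$ edges, whose distribution is invariant under permutations of $[n]$. Let $p=h/(10\binom nk)$, and define*
$$\operatorname{val}(Q)=\frac{\mathbb P(H\cap Q\ne\emptyset)}{\max\{1,\,p|Q|\}} .$$
*Suppose that every query $Q$ costs at least $C\operatorname{val}(Q)$. Then any $(1/2)$-approximate counting algorithm with failure probability at most $1/10$ has worst-case expected oracle cost at least $C/2$.*

*Proof.* Let $G$ contain each $k$-set independently with probability $p$, independently of $H$. Run the algorithm on $G$ and on $G\cup H$ with the same random choices. Since $\mathbb E|G|=h/10$, with probability at least $7/10$ we have $3|G|<h\le|G\cup H|$. In that case no output is correct for both inputs. So with probability at least $7/10-2/10=1/2$, some query receives different answers in the two runs.

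Fix the algorithm's random choices, and let $Q_1,Q_2,\dots$ be its queries on $G$. Condition on the first $i-1$ answers in this run. They determine whether there is an $i$th query. If there is, they determine $Q=Q_i$ and the union $U$ of the earlier negative queries. Put $D=Q\setminus U$.

If the runs first disagree at query $i$, then $G$ avoids $Q$, while $H$ meets $Q$ and avoids $U$. Hence
$$\text{(a)}\ \ G\cap D=\emptyset\qquad\text{and}\qquad\text{(b)}\ \ \emptyset\ne H\cap Q\subseteq D .$$
The conditioning concerns only $G$, so these two events are conditionally independent.

The conditioning says that $G$ avoids $U$, and that $G$ meets each earlier positive query. Given the first condition, the $k$-sets outside $U$ are still present independently with probability $p$. The second condition is an increasing event. By Harris's inequality, (a) has conditional probability at most $(1-p)^{|D|}$.

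For (b), condition on $H\cap Q\ne\emptyset$ and choose a uniformly random member of $H\cap Q$. By transitivity, this member is uniform in $Q$, and under (b) it lies in $D$. So (b) has probability at most $\mathbb P(H\cap Q\ne\emptyset)\,|D|/|Q|$.

Since $|D|(1-p)^{|D|}\le\min\{|Q|,1/p\}$, the product of these two bounds is at most $\operatorname{val}(Q)$. Summing over $i$ and averaging over the answers and the random choices gives
$$\frac12\le\mathbb E\sum_i\operatorname{val}(Q_i)\le\frac1C\,\mathbb E(\text{oracle cost on }G).$$
Some fixed input therefore has expected cost at least $C/2$. ∎

## 3 Independence oracle with cost

### 3.1 Algebraic preliminaries

**Lemma 6.** *Let $\beta\in[0,k]$.*

1. *The maximum of $r(k+\beta-r)/k$ over all integers $r$ is $\beta+g(k,\beta)$. It is attained at an integer $r$ with $\max\{1,\beta\}\le r\le k$.*
2. *For $1\le y\le n$ and $\ell\in\{0,\dots,k\}$, we have $y^\beta\min\{y^{k-\ell},(n/y)^\ell\}\le n^{\beta+g(k,\beta)}$.*

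*Proof.* With $r=k-L$, the expression in (1) equals $\beta+L(k-\beta-L)/k$. Over the integers this is largest at $L=\lfloor(k-\beta)/2\rceil$, which satisfies $0\le L\le k-\beta$ and $L<k$. Comparing with $L=0$ also shows that $g(k,\beta)\ge0$.

For (2), if $\ell\le\beta$, then $y^\beta(n/y)^\ell\le n^\beta$. Otherwise, bound the minimum by the geometric mean of its two terms with weights $\gamma=(\ell-\beta)/k$ and $1-\gamma$. The powers of $y$ cancel, leaving $n^{\ell(k+\beta-\ell)/k}$, and (1) applies. ∎

### 3.2 Oracle algorithm for edge estimation

*Proof of the upper bound in Theorem 1.* Given a guess $M$, let $b$ be the largest power of two with $b^kM\le n^k$. Put
$$\theta=\frac{b^kM}{n^k}\in(2^{-k},1],\qquad y=\min\{n,kb\},\qquad F=\max_{0\le\ell\le k}\min\{y^{k-\ell},(n/y)^\ell\}.$$
Note that $b\le y$ and $F\ge1$.

**The estimator.** Draw $k$ lists, each consisting of $b$ independent uniform vertices. Let $X$ be the number of index tuples in $[b]^k$ whose entries form an ordered edge.

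To compute $X$, split $[b]^k$ into dyadic cubes. For a cube, query the set of vertices that it indexes. If the query is positive and the cube has side greater than 1, recurse on its $2^k$ subcubes of half the side. Starting from $[b]^k$, the positive cubes of side 1 that we reach are exactly the tuples counted by $X$.

The estimator outputs the mean of $t=\lceil3^kF/\theta\rceil$ independent copies of $Z_0=(n/b)^kX$. From now on assume $M\ge m$.

**Mean and variance.** Any $k$ distinct positions in the lists hold an edge with probability $\mu=m/n^k$. Hence $\mathbb EZ_0=m$.

Two index tuples that agree in no coordinate give independent events. At most $\binom k\ell b^{2k-\ell}$ ordered pairs of tuples agree in exactly $\ell$ coordinates. At most $(k-\ell)!\,e(G)\le M/(k)_\ell$ ordered edges have $\ell$ prescribed entries. So both tuples of such a pair give edges with probability at most $\mu\min\{1,M/((k)_\ell\, n^{k-\ell})\}$. It follows that
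$$\operatorname{Var}Z_0\le mM\sum_{\ell=1}^k\binom k\ell\min\Big\{\frac{b^{k-\ell}}\theta,\frac{(n/b)^\ell}{(k)_\ell}\Big\}\le\frac{mM}\theta\sum_{\ell=1}^k\frac{k^\ell}{\ell!}\min\Big\{b^{k-\ell},\Big(\frac n{kb}\Big)^\ell\Big\}\le\frac{3^kF}{\theta}\,mM .$$
The mean of $t$ copies therefore has variance at most $mM$.

**Running time and oracle cost.** A cube of side $z$ indexes $kz$ positions, so it is positive with probability at most $\binom{kz}k\mu\le(3z)^k\mu$. The expected number of positive cubes of side $z$ is thus at most $3^kb^k\mu\le3^k\theta$. The expected number of queries over all $t$ copies is then at most
$$t\,(1+2^k\cdot3^k\theta\log b)\le N:=4\cdot18^kF\log n .$$

Each query has at most $y$ vertices. It takes time $\mathrm{poly}(k)\,y$ to prepare, including the time to draw new lists when needed. Charge $1/N$ for each query, and charge 1 for computing the parameters. By Lemma 6(2) with $\beta=1$ and $\beta=\alpha$, the estimator has bounds
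$$\tau=\mathrm{poly}(k)\,18^k\,n^{1+g(k,1)}\log n,\qquad\kappa=4\cdot18^k\,n^{\alpha+g(k,\alpha)}\log n .$$
Neither the procedure nor its charges depend on $\alpha$. Since $\mathrm{poly}(k)\,18^k=O(20^k)$, Lemma 4 completes the proof. ∎

### 3.3 Lower bounds on oracle algorithms for edge estimation

*Proof of the lower bound in Theorem 1.* Take $r$ from Lemma 6(1) with $\beta=\alpha$. Let $H$ consist of all $k$-sets that contain a single uniformly random $r$-set. In Lemma 5 we then have $10p=\binom kr/\binom nr\ge n^{-r}$.

A query $Q$ on $x\ge k$ vertices has $|Q|=\binom xk\ge(x/k)^k$. It meets $H$ with probability $\binom xr/\binom nr\le(x/n)^r$. Let $\gamma=(r-\alpha)/k\in[0,1]$. Since $\max\{1,p|Q|\}\ge(p|Q|)^\gamma$,
$$\operatorname{val}(Q)\le10k^k\Big(\frac xn\Big)^r\Big(\frac{n^r}{x^k}\Big)^\gamma=\frac{10k^k\,x^\alpha}{n^{r(k+\alpha-r)/k}}=\frac{10k^k\,x^\alpha}{n^{\alpha+g(k,\alpha)}} .$$
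Now apply Lemma 5 with $C=n^{\alpha+g(k,\alpha)}/(10k^k)$. ∎

## 4 Colourful independence oracle with cost

### 4.1 Oracle algorithm for edge estimation

Fix an integer $j$ with $0\le j\le k-1$. The *load* of a sequence of queries is the sum of $|S|^j$ over its queries $S$.

**Proposition 7.** *Let $T_j=\log(1/\delta)\,\varepsilon^{-2}k^{4k}\log^{k-j+2}n$. There is an $\varepsilon$-approximate counting algorithm with failure probability at most $\delta$, worst-case running time $O(T_jn^{\max\{1,j\}})$ and worst-case load $O(T_jn^j)$.*

This gives the upper bound in Theorem 2. Indeed, take $j=\min\{\lfloor\alpha\rfloor,k-1\}$. Then $\lceil\alpha\rceil-1\le j\le\alpha$, and every query has $|S|^\alpha\le|S|^jn^{\alpha-j}$.

#### 4.1.1 Random boxes

A *box* is a tuple $B=(B_1,\dots,B_k)$ of disjoint vertex sets. We write $e\in B$ if $e_i\in B_i$ for all $i$, and we let $N(B)$ be the number of ordered edges in $B$. The oracle tells us whether $N(B)>0$.

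Given a guess $M$, let $s=\lceil\log M\rceil$ and $\lambda=2k\lceil\log n\rceil\ge s+1$. The set of *shapes* is
$$\mathcal A=\{a\in\mathbb Z_{\ge0}^k:\ a_1+\dots+a_k=s\},\qquad |\mathcal A|\le\lambda^{k-1}.$$
To draw a *random box* $B$, first choose $a\in\mathcal A$ uniformly. Then place each vertex, independently, in $B_i$ with probability $2^{-a_i}/k$ for each $i$, and in no class with the remaining probability.

Whatever the shape, each ordered edge lies in $B$ with probability
$$\pi=2^{-s}k^{-k}.$$
Let $B^e$ denote $B$ conditioned on $e\in B$. Its shape is still uniform, so we can draw it by drawing $B$ and moving each $e_i$ into $B_i$. Define
$$\rho(e)=\mathbb E\big[1/N(B^e)\big].$$

**Lemma 8.** *If $M\ge m$, then $\sum_{e\in E}1/\rho(e)\le2^k|\mathcal A|\,m$.*

*Proof.* For a tuple $z$ of at most $k$ vertices, let $\deg(z)$ be the number of ordered edges that begin with $z$. For $e\in E$, put
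$$q_i(e)=\frac{\deg(e_1,\dots,e_i)}{\deg(e_1,\dots,e_{i-1})}.$$
The product of the $q_i(e)$ telescopes to $1/m\ge2^{-s}$. So there is a shape $a(e)\in\mathcal A$ with $a_i(e)\ge\lfloor\log(1/q_i(e))\rfloor$ for all $i$. Since $k\ge2$, this shape satisfies $2^{-a_i(e)}/k\le q_i(e)$.

Given that $B^e$ has shape $a(e)$, it contains a given $f\in E$ with probability at most $\prod_{i:f_i\ne e_i}q_i(e)$. (The probability is zero if $f$ uses a vertex of $e$ in a different position.) This shape is chosen with probability $1/|\mathcal A|$, so Jensen's inequality gives
$$\frac1{\rho(e)}\le|\mathcal A|\;\mathbb E\big[N(B^e)\mid a=a(e)\big]\le|\mathcal A|\sum_{f\in E}\ \prod_{i:f_i\ne e_i}q_i(e).\tag{1}$$

Now fix $f\in E$ and $I\subseteq[k]$, and generate a random tuple from left to right as follows. At a position $i\notin I$, copy $f_i$. At a position $i\in I$, extend the current prefix $z$ by the vertex $v$ with probability $\deg(z,v)/\deg(z)$, giving up if $\deg(z)=0$. Each $e\in E$ that agrees with $f$ outside $I$ is generated with probability exactly $\prod_{i\in I}q_i(e)$. These products therefore sum to at most 1.

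Sum (1) over $e$, and group the terms by $f$ and by $I=\{i:f_i\ne e_i\}$. There are at most $2^km$ groups, and each contributes at most $|\mathcal A|$. ∎

#### 4.1.2 Listing the edges of a box

Let $w(B)=\sum_{J\subseteq[k],\,|J|=j}\ \prod_{i\in J}|B_i|$.

**Lemma 9.** *The ordered edges in a box $B$ can be listed one at a time. If the listing finishes with $x$ edges, or is stopped on producing its $x$th edge, then its load is at most $(2k)^jw(B)(1+\lambda x)$.*

*Proof.* If some class is empty, no queries are needed. Otherwise, let $J$ index the $j$ largest classes, and let $b$ be the largest size of a remaining class. Cut each $B_i$ with $i\in J$ into at most $2|B_i|/b$ pieces of size at most $b$. This divides $B$ into at most $2^jw(B)/b^j$ cells, each with at most $kb$ vertices. Querying all the cells has load at most $(2k)^jw(B)$.

Search each positive cell depth-first. Halve a class that has at least two vertices, query both resulting boxes, and enter the positive ones. The depth is at most $k\lceil\log n\rceil$, and every box entered contains an edge that has been listed by the time we stop. So the searches make at most $\lambda x$ queries in total. Each has load at most $(kb)^j\le k^jw(B)$. ∎

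Most shapes have few large classes, so random boxes are cheap on average.

**Lemma 10.** *Let $W=2^k(3kn)^j\lambda^{k-j-1}/|\mathcal A|$. Then $\mathbb E\,w(B)\le W$, and $\mathbb E\,w(B^e)\le W$ for all $e\in E$.*

*Proof.* Fix $J$ and the shape $a$, and expand $\prod_{i\in J}|B_i|$ in indicator variables. Distinct vertices are placed independently, and no vertex lies in two classes. So for both $B$ and $B^e$, the expectation is at most $\prod_{i\in J}(1+n2^{-a_i})$.

Now sum over $a\in\mathcal A$. Since $j<k$, we may treat one coordinate outside $J$ as determined by the others. Each of the other $k-j-1$ coordinates outside $J$ takes at most $\lambda$ values. Each coordinate in $J$ contributes a factor of at most $\lambda+2n\le3kn$. Finally, there are at most $2^k$ choices of $J$. ∎

#### 4.1.3 The estimator

*Proof of Proposition 7.* One sample $Z_0$ is produced as follows.

> 1. Draw a random box $B$ and list its ordered edges. If there are none, return $Z_0=0$. Otherwise pick one of them, $e$, uniformly at random.
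> 2. Play independent rounds until one succeeds. In a round, draw a fresh copy of $B^e$ and start listing its ordered edges. For each $i\ge2$, when the $i$th edge appears, abandon the round with probability $1/i$. The round succeeds if the listing finishes.
> 3. Return $Z_0=R/\pi$, where $R$ is the number of rounds played.

The coin flips in step 2 are those of reservoir sampling [Vit85]. The estimator outputs the mean of $t=4(2k)^k|\mathcal A|$ independent samples. From now on assume $M\ge m$, so that $\pi m\le1$.

**Mean and variance.** Step 1 picks $e$ with probability $\pi\rho(e)$. A round whose box has $N$ edges succeeds with probability $\prod_{i=2}^N(1-1/i)=1/N$. So, given $e$, the variable $R$ is geometric with parameter $\rho(e)$. Its mean is $1/\rho(e)$ and its second moment is at most $2/\rho(e)^2$. Therefore
$$\mathbb EZ_0=\sum_{e\in E}\pi\rho(e)\cdot\frac1{\pi\rho(e)}=m,\qquad\mathbb EZ_0^2\le\frac2\pi\sum_{e\in E}\frac1{\rho(e)}\le t\,mM .$$
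The last step uses Lemma 8 and $1/\pi\le2k^kM$. The mean of $t$ samples thus has variance at most $mM$.

**Load.** We have $\mathbb E[w(B)N(B)]=\sum_{e}\pi\,\mathbb E\,w(B^e)\le W$. By Lemmas 9 and 10, step 1 has expected load at most $(2k)^jW(1+\lambda)$.

For $i\ge2$, a round reaches its $i$th edge with probability at most $1/(i-1)$. So whatever its box, it lists at most $2+\ln(n^k)\le\lambda$ edges in expectation. Its expected load is therefore at most $(2k)^jW(1+\lambda^2)$, for every $e$.

The expected number of rounds in a sample is $\pi\,\mathbb EZ_0=\pi m\le1$. Whether a round is played depends only on what happened before it, so step 2 also has expected load at most $(2k)^jW(1+\lambda^2)$. The expected load of all $t$ samples is then at most
$$2\lambda^2(2k)^j\,Wt\le 2^{O(k)}k^{3k}\,n^j\log^{k-j+1}n .\tag{2}$$

**Running time.** In expectation we draw at most $2t$ boxes, each in expected time $\mathrm{poly}(k)\,n$. This takes time $2^{O(k)}k^{2k}\,n\log^{k-1}n$. A query $S$ takes time $\mathrm{poly}(k)|S|$. Here $|S|$ is at most the load of the query if $j\ge1$, and at most $n$ times its load if $j=0$. So the expected running time is at most
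$$2^{O(k)}k^{3k}\,n^{\max\{1,j\}}\log^{k-j+1}n .\tag{3}$$
When $j>2$, we have used $\log^kn\le(2k)^kn$ to absorb the time spent drawing boxes.

Charge each step its load divided by the bound in (2), plus its time divided by the bound in (3). The expected total charge is at most 2. Now apply Lemma 4 with load as the oracle cost, noting that $2^{O(k)}k^{3k+1}=O(k^{4k})$. ∎

### 4.2 Lower bounds on oracle algorithms for edge estimation

*Proof of the lower bound in Theorem 2.* Let $Q$ be the query $(S_1,\dots,S_k)$, and let $x=\sum_i|S_i|$. Put $r=\lceil\alpha\rceil+1$ and $d=k-r$.

**Case 1: $d\le1$.** Let $H$ be a single uniformly random edge. By the AM–GM inequality,
$$\operatorname{val}(Q)\le\frac{|Q|}{\binom nk}\le\frac{(x/k)^k}{(n/k)^k}\le\Big(\frac xn\Big)^\alpha .$$
Lemma 5 gives the lower bound $n^\alpha/2$, which suffices.

**Case 2: $d\ge2$.** Let $L=\lfloor\log(n/k)\rfloor$. Let $\mathcal A'$ be the set of $a\in\mathbb Z_{\ge0}^k$ with $a_1=\dots=a_r=0$ and $\sum_ia_i=L$. Since $\log n\le L+1+\log k\le k(L+1)$,
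$$|\mathcal A'|=\binom{L+d-1}{d-1}\ge\frac{(L+1)^{d-1}}{(d-1)!}\ge\Big(\frac{\log n}{k^2}\Big)^{d-1}.\tag{4}$$
Choose $a\in\mathcal A'$ uniformly. Then choose uniformly random disjoint sets $X_1,\dots,X_k\subseteq[n]$ with $|X_i|=2^{a_i}$; there is room because $k2^L\le n$. Let $H$ be the complete $k$-partite hypergraph with these classes. It has $2^L$ edges, so $p\ge2^L/(10n^k)$.

If $H$ meets $Q$, then for one of the $k!$ orderings of the sets $S_i$, every $X_i$ meets $S_i$. Fix an ordering and a shape $a$. Put $u_i=2^{a_i}|S_i|/n$ and $J=\{i:u_i<1\}$. A union bound over the choices of one vertex from each $S_i$ with $i\in J$ gives
$$\mathbb P(X_i\cap S_i\ne\emptyset\text{ for all }i)\le\frac{\prod_{i\in J}2^{a_i}|S_i|}{(n)_{|J|}}\le\mathrm e^k\prod_{i=1}^k\min\{1,u_i\},$$
where we used $(n)_\ell\ge(n/\mathrm e)^\ell$. We also have $\max\{1,p|Q|\}\ge(p|Q|)^{1/k}\ge\frac1{10}\prod_iu_i^{1/k}$. Writing $\phi(u)=\min\{1,u\}\,u^{-1/k}$, we obtain
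$$\operatorname{val}(Q)\le\frac{10\,\mathrm e^k}{|\mathcal A'|}\sum_{\text{orderings}}\ \sum_{a\in\mathcal A'}\ \prod_{i=1}^k\phi\big(2^{a_i}|S_i|/n\big).\tag{5}$$

For $i\le r$ we have $a_i=0$. So the first $r$ factors have product at most $(x/n)^{r(1-1/k)}\le(x/n)^\alpha$, because $r(1-1/k)\ge r-1\ge\alpha$.

For $i>r$, let $a_i$ range freely over $\mathbb Z$. Since $\phi(u)\le\min\{u,1/u\}^{1/k}$, for every $c>0$ we have
$$\sum_{z\in\mathbb Z}\phi(c\,2^z)\le\frac2{1-2^{-1/k}}\le4k .$$
Hence the inner sum in (5) is at most $(4k)^d(x/n)^\alpha$. By (4),
$$\operatorname{val}(Q)\le\frac{10\,\mathrm e^k\,k!\,(4k)^d\,k^{2(d-1)}}{\log^{d-1}n}\Big(\frac xn\Big)^\alpha=O\Big(\frac{k^{5k}\,x^\alpha}{n^\alpha\log^{d-1}n}\Big).$$
Since $d-1=k-\lceil\alpha\rceil-2$, Lemma 5 completes the proof. ∎

**Remark 11.** Case 2 uses only that $r(1-1/k)\ge\alpha$ and $d\ge2$. For $\alpha=0$ we may take $r=0$, which shows that $\Omega(k^{-5k}\log^{k-1}n)$ queries are needed.

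**Remark 12 (More general costs).** The algorithms of [DLM24] also handle eventually non-decreasing costs $c_k(x)=x^\alpha\sigma(x)$, where $\sigma$ is a fixed slowly varying function. Ours do too. If $c_k(x)\le A\,(x/n)^\beta c_k(n)$ for all $1\le x\le n$, then the total cost is at most $A\,n^{-\beta}c_k(n)\sum_S|S|^\beta$.

Assume as usual that $\sigma$ is measurable, and bounded away from $0$ and $\infty$ on bounded subsets of $[1,\infty)$. Potter's bounds [BGT87, Theorem 1.5.6] state that, for each fixed $\eta>0$, both $\sigma(x)/\sigma(n)$ and its reciprocal are $O((n/x)^\eta)$ for $1\le x\le n$. Here the constants may depend on $\sigma$ and $\eta$.

- For the uncoloured oracle, take $\beta=\alpha$ and $A=n^{o(1)}$. With $T$ as in Theorem 1, the cost is $O(Tn^{g(k,\alpha)+o(1)}c_k(n))$. The $o(1)$ disappears if $\sigma$ is eventually non-decreasing. It also disappears if $\alpha\ge k-1+\eta$, on taking $\beta=k-1$, since $g(k,k-1)=0$.
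- For the colourful oracle, take $\beta=j=\max\{0,\lfloor\alpha\rfloor-1\}$. Then $A=O(1)$, by Potter's bounds if $\alpha\ge1$ and by monotonicity otherwise. Proposition 7 gives cost $O(T_j\,c_k(n))$ and running time $O(T_j(n+c_k(n)))$.
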